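\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Susp}{\operatorname{Susp}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Polar manifolds with elliptic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a closed, simply-connected manifold with a polar action of a compact, connected Lie group is elliptic over a field whenever its section is. Earlier results in this direction required a metric of constant nonnegative curvature, or of zero entropy, on the section. We show more precisely that the homotopy fiber of the orbit projection has the homology type of a polar manifold whose section is covered by a product of round spheres and a Euclidean space.

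The proof splits the Mayer--Vietoris complex of the orbit space by means of a basis adapted to all parabolic subgroups of the Weyl group, and uses the splitting to analyze reflection groups acting on elliptic spaces. Examples show that over $\Q$ the converse fails, and that it is not enough for the orbit space to be an elliptic orbifold.
\end{abstract}

An isometric action of a compact, connected Lie group $G$ on a closed Riemannian manifold $M$ is \emph{polar} if some complete, connected, immersed submanifold $\Sigma$, called a \emph{section}, meets every orbit and always does so orthogonally. Cohomogeneity-one actions and the isotropy actions of symmetric spaces are the classical examples. Since sections are totally geodesic, and $M$ can be rebuilt from a piece of one, polar manifolds are a natural testing ground for conjectures on nonnegative curvature~\cite{FG,GZ}.

Fix a field $k$. A simply-connected space $X$ is \emph{elliptic} (over $k$) if the sums $\sum_{i\le j}\dim H_i(\Omega X;k)$ are bounded by a polynomial in $j$. For a finite complex and $k=\Q$ this is rational ellipticity, the finiteness of $\dim\pi_*(X)\otimes\Q$ \cite[\S33]{FHT}. The conjecture attributed to Bott asserts that closed, simply-connected manifolds of nonnegative sectional curvature are elliptic.

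Grove and Halperin~\cite{GH} proved that simply-connected cohomogeneity-one manifolds are rationally elliptic. In higher cohomogeneity some hypothesis is needed, because equivariant connected sums of polar manifolds at fixed points are again polar. Grove and Ziller~\cite{GZ}, who began the comparison of the topology of $M$ with that of its section, proved that $M$ is rationally elliptic if $\Sigma$ is flat or spherical. Khalili Samani and Radeschi~\cite{KR} later proved a theorem for general actions which covers compact sections of zero topological entropy. (For cohomogeneity two under a curvature assumption, see~\cite{GWY}.) Both arguments count geodesics, and so depend on the metric of the section. They leave open whether its topology alone is enough:
\begin{center}
\emph{Is a closed, simply-connected polar manifold with elliptic section itself elliptic?}
\end{center}
The gap is a real one. Zero entropy forces subexponential growth of loop space homology over every field~\cite{Pa}, which already rules out many rational homology spheres, and no general construction provides an elliptic manifold with such a metric.

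We work within the following structure theorem. For a Coxeter system $(W,S)$ and $T\subseteq S$, we write $W_T$ for the subgroup generated by $T$.

\begin{theorem}[\cite{Al,AT,GZ,L,Me}; see also {\cite[Ch.~10]{D2}}]\label{thm:structure}
Let $G$ act polarly on a closed, simply-connected manifold $M$, with section $\Sigma$.
\begin{enumerate}
\item[(a)] The orbit space $Q=M/G$ is a compact, simply-connected manifold with corners. Its facets $Q_s$ are indexed by the generators of a Coxeter system $(W,S)$, and $W$ acts properly on the universal cover $\wt\Sigma$ as a reflection group with fundamental chamber $Q$.
\item[(b)] There are closed subgroups $H\le K_s\le G$, with each $K_s/H$ a sphere of positive dimension, such that $M$ is equivariantly homeomorphic to $(G\times Q)/{\sim}$. Here $(g,x)\sim(gh,x)$ for $h$ in the subgroup generated by $H$ and those $K_s$ with $x\in Q_s$.
\item[(c)] Let $C$ be the chamber of another proper, cocompact, isometric reflection action of $(W,S)$ on a simply-connected Riemannian manifold $E$. Suppose a set of facets meets in $C$ exactly when it does in $Q$. Then $(G\times C)/{\sim}$ is a closed manifold, and has an invariant metric for which the action is polar and the sections are isometrically covered by $E$.
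\end{enumerate}
\end{theorem}

Part (c) is a case of the reconstruction theorem of Grove and Ziller, the local models being the slice representations of $M$; for the metric see also Mendes~\cite{Me}.

We call the section \emph{elliptic} if $\wt\Sigma$ is elliptic and $W$ has polynomial growth. When $\Sigma$ is compact, $\pi_1(\Sigma)$ has finite index in $W$, so this is a condition on the homotopy type of $\Sigma$ alone. Our main result answers the question over every field.

\begin{theorem}\label{thm:main}
Let a compact, connected Lie group act polarly on a closed, simply-connected manifold $M$. If the section is elliptic over $k$, then so is $M$.
\end{theorem}

The reason is that an elliptic section is homologically rigid. Fang and Grove~\cite{FG} showed that reflection groups in nonnegative curvature are assembled from the constant-curvature models and open books. The following may be viewed as a homological counterpart, with no curvature in its hypotheses.

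\begin{theorem}\label{thm:model}
Under the hypotheses of Theorem~\ref{thm:main}, the orbit space $Q$ is elliptic, and there is a closed, simply-connected polar $G$-manifold $N$, with the same isotropy groups and the same Coxeter system as $M$, such that:
\begin{enumerate}
\item[(a)] the sections of $N$ are covered by $\Sph^{n_1}\times\dots\times\Sph^{n_l}\times\R^a$, and $W$ is a product of nontrivial finite reflection groups acting linearly on the round spheres and a cocompact reflection group of $\R^a$;
\item[(b)] the homotopy fiber of $M\to Q$ is joined to $N$ by $k$-homology isomorphisms of simply-connected spaces.
\end{enumerate}
In particular, $H_*(\Omega M;k)\cong H_*(\Omega N;k)\otimes H_*(\Omega Q;k)$ as graded vector spaces.
\end{theorem}

Our use of Mayer--Vietoris follows Carlson's computation of equivariant K-theory in cohomogeneity one~\cite{C}. There the Mayer--Vietoris sequence over the orbit space has for coefficients the invariants of reflection subgroups. It is split by a basis adapted to all these subgroups at once \cite{AG,St}, and factors are stripped away until little more than joins and sphere bundles remains. Our argument has analogous steps over a chamber of any dimension, with the group algebra of $W$ in place of the representation ring of a torus; the adapted basis is then that of Solomon~\cite{So} and Davis~\cite{D1}. We also run the argument in the opposite direction, using what is known about the total space to determine the homology of the faces of the chamber. For a right-angled simple polytope, our conclusion corresponds to the known description of rationally elliptic moment-angle manifolds~\cite{BBCG}.

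Theorem~\ref{thm:main} makes the Bott conjecture inductive in the presence of a polar action.

\begin{corollary}\label{cor:bott}
If the Bott conjecture over $k$ holds in dimensions at most $c$, then it holds for every nonnegatively curved manifold with a polar action of cohomogeneity at most $c$. Thus a counterexample of least dimension admits no nontrivial polar action.
\end{corollary}

The paper is organized as follows. Section~\ref{sec:MV} sets up the Mayer--Vietoris machinery. Section~\ref{sec:refl}, the heart of the argument, treats finite reflection groups acting on elliptic spaces. Section~\ref{sec:forms} handles the model manifolds $N$, and Section~\ref{sec:general} proves the two theorems. In Section~\ref{sec:limits} we deduce the corollary and give the counterexamples mentioned in the abstract.

\section{Mayer--Vietoris and chambers}\label{sec:MV}

All homology has coefficients in $k$, which we may take to be $\Q$ or $\mathbb F_p$. Complexes are realizations of simplicial sets, products are compactly generated, and maps are taken cellular when convenient. We use three standard facts.
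\begin{enumerate}
\item[(E1)] A homology isomorphism of simply-connected spaces induces a homology isomorphism of loop spaces. An elliptic space has finite-dimensional homology in each degree.
\item[(E2)] Let $X$ be simply-connected and let $X\to Z$ have a right inverse and homotopy fiber $X'$. Then $X'$ and $Z$ are simply-connected and $\Omega X\simeq\Omega X'\times\Omega Z$. Hence $X$ is elliptic if and only if $X'$ and $Z$ are.
\item[(E3)] For connected $Y$, the algebra $H_*(\Omega\Susp Y)$ is the tensor algebra on $\wt H_*(Y)$ \cite{BS1}. Hence $\Susp Y$ is elliptic if and only if $\dim\wt H_*(Y)\le1$.
\end{enumerate}

\begin{definition}
Let $(W,S)$ be a Coxeter system. A \emph{chamber} is a complex $Y$ with subcomplexes $Y_s$ for $s\in S$, its \emph{mirrors}. A map of chambers is one carrying each mirror into the corresponding mirror. For $T\subseteq S$ put
\[
Y_T=\bigcap_{s\in T}Y_s,\qquad Y^T=\bigcup_{s\in T}Y_s,
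\]
with $Y_\emptyset=Y$ and $Y^\emptyset=\emptyset$. The $Y_T$ are the \emph{faces}. Let $S(y)=\{s:y\in Y_s\}$, and define
\[
U(W,Y)=(W\times Y)/{\sim},\qquad (w,y)\sim(wu,y)\text{ for }u\in W_{S(y)}.
\]
In the situation of Theorem~\ref{thm:structure}, let $K_T$ be the closed subgroup generated by $H$ and the $K_s$ for $s\in T$, and define likewise
\[
M(Y)=(G\times Y)/{\sim},\qquad (g,y)\sim(gh,y)\text{ for }h\in K_{S(y)}.
\]
Thus $\wt\Sigma=U(W,Q)$ and $M=M(Q)$. Both constructions are functorial, and both project to $Y$ with right inverse $y\mapsto[1,y]$. Forgetting the mirrors outside $T$ makes $Y$ a chamber for $W_T$.
\end{definition}

A subset $T$ is \emph{spherical} if $W_T$ is finite, and then $w_T$ denotes the longest element of $W_T$. A \emph{component} of $S$ means a component of the Coxeter diagram. The descent set $\In(w)=\{s:\ell(ws)<\ell(w)\}$ is always spherical, and $\In(w_T)=T$.

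\subsection{The splitting lemma}

Part (a) below is due to Davis~\cite{D1}. We include the proof since part (b) uses it. For $T\subseteq S$, let ${}^TW$ be the set of elements $v$ that are shortest in their cosets $W_Tv$. The union $Z=\bigcup_{v\in{}^TW}vY$ is a strict fundamental domain for $W_T$. With the fixed sets of the $s\in T$ in $Z$ as mirrors, one has
\begin{equation}\label{eq:parabolic}
U(W,Y)=U(W_T,Z);
\end{equation}
see \cite[Chs.~4, 5]{D2}. We call $Z$ the \emph{$T$-chamber}.

\begin{lemma}\label{lem:split}
Let $Y$ be a chamber.
\begin{enumerate}
\item[(a)] There is an isomorphism $H_*\big(U(W,Y)\big)\cong\bigoplus_{w\in W}H_*(Y,Y^{\In(w)})$, natural in $Y$.
\item[(b)] If $Z$ is the $T$-chamber and $u\in W_T$, then $H_*(Z,Z^{\In(u)})\cong\bigoplus_{v\in{}^TW}H_*(Y,Y^{\In(uv)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cellular chain complex of $U(W,Y)$ is $\bigoplus_c k[W/W_{S(c)}]\otimes c$, where $c$ runs over the cells of $Y$. Set
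\[
b_w=\sum_{u\in W_{\In(w)}}(-1)^{\ell(u)}wu\ \in kW,
\]
which is $w$ plus shorter terms. If $\In(w)$ meets a subset $T'$, the terms of $b_w$ cancel in pairs in $k[W/W_{T'}]$. The remaining $w$ are the shortest representatives of the cosets in $W/W_{T'}$, so by triangularity the corresponding $b_w$ map to a basis. Therefore the chain complex is $\bigoplus_w b_w\otimes C_*(Y,Y^{\In(w)})$, which proves (a).

Call $L\subseteq W$ \emph{closed} if $w\in L$ and $s\in\In(w)$ imply $ws\in L$. For closed $L$, the subcomplex $\bigcup_{w\in L}wY$ corresponds to the summands with $w\in L$.

If $L\subseteq W_T$ is closed, then so is $L\cdot{}^TW$. Indeed, for $v\in{}^TW$ and $s\in S$, either $vs\in{}^TW$ or $vs=s'v$ with $s'\in T$, and lengths add in products from $W_T\times{}^TW$. Now let $L$ be the smallest closed set containing $u$, so that $L\smallsetminus\{u\}$ is closed too. Compute the homology of the pair $\big(L\cdot Z,(L\smallsetminus\{u\})\cdot Z\big)$ from each side of \eqref{eq:parabolic}. The results are the two sides of (b).
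\end{proof}

\subsection{The comparison lemmas}

The Mayer--Vietoris spectral sequence of the cover of $Y^T$ by mirrors, augmented by $Y$, reads
\begin{equation}\label{eq:MV}
E^1_{p,q}=\bigoplus_{T'\subseteq T,\ |T'|=p}H_q(Y_{T'})\ \Longrightarrow\ H_{p+q}(Y,Y^T).
\end{equation}
For $T\neq\emptyset$, comparison with the one-point chamber shows that the same holds with reduced homology in $E^1$, where $\wt H_{-1}(\emptyset)=k$. So if $T\ne\emptyset$ and $Y_{T'}$ is acyclic for all $T'\subsetneq T$, then
\begin{equation}\label{eq:deepest}
H_j(Y,Y^T)\cong\wt H_{j-|T|}(Y_T).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $f\colon Y\to Y'$ be a map of chambers whose nonempty faces are all indexed by spherical subsets. Suppose $f$ induces an isomorphism $H_*(Y,Y^T)\to H_*(Y',Y'^T)$ for every spherical $T$. Then it does so for every $T$, and it is a homology isomorphism on every face. In the situation of Theorem~\ref{thm:structure}, the map $M(Y)\to M(Y')$ is also a homology isomorphism.
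\end{lemma}

\begin{proof}
We show by induction on $|T|$ that $Y_T\to Y'_T$ is a homology isomorphism. If $T$ is not spherical, both faces are empty. If it is, consider \eqref{eq:MV} for the mapping cone of $f$. The abutment vanishes, and by induction so do all columns but the last, so the last vanishes too. Now \eqref{eq:MV} gives the claim about $H_*(Y,Y^T)$ for every $T$.

Filter $M(Y)$ by the preimages of the subcomplexes $\{y:|S(y)|\ge j\}$. The relative homology of consecutive stages is naturally
\[
\bigoplus_{|T|=j}H_*(G/K_T)\otimes H_*\Big(Y_T,\bigcup_{s\notin T}Y_{T\cup\{s\}}\Big).
\]
By \eqref{eq:MV} for the chamber $Y_T$, the map $f$ is an isomorphism on these groups. The filtration is finite, so the last claim follows.
\end{proof}

\begin{lemma}\label{lem:pi1}
In the situation of Theorem~\ref{thm:structure}, let $Y$ be a simply-connected chamber with all mirrors nonempty. Then $M(Y)$ is simply-connected.
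\end{lemma}

\begin{proof}
The regular part of $M$ is $G/H\times\operatorname{int}Q$. The other strata have codimension at least two, with equality only over the open facets for which $K_s/H$ is a circle. Since $M$ and $Q$ are simply-connected, general position shows that $\pi_1(G/H)$ is normally generated by these circles. Each of them is collapsed over $Y_s$. Hence the quotient map $G/H\times Y\to M(Y)$ is trivial on $\pi_1$, and so lifts to the universal cover of $M(Y)$.

The fibers $K_T/H$ of this quotient map are connected, because each $K_s/H$ is. The lift is therefore constant on fibers and descends to a right inverse of the covering map.
\end{proof}

For a simply-connected chamber $Z$, choose a Kan fibration $\wh Z\to Z$ with contractible total space. We make $\wh Z$ a chamber by taking preimages of mirrors.

\begin{lemma}\label{lem:path}
The spaces $U(W,\wh Z)$ and $M(\wh Z)$ are the homotopy fibers of $U(W,Z)\to Z$ and $M(Z)\to Z$. Moreover, for each $T\subseteq S$:
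\begin{enumerate}
\item[(a)] $H_*(\wh Z,\wh Z^T)$ vanishes if and only if $H_*(Z,Z^T)$ does. Otherwise the two first fail to vanish in the same degree, and the projection is an isomorphism in that degree.
\item[(b)] If $H_*(\wh Z,\wh Z^T)$ is one-dimensional and lies in degree $n$, then $H_j(Z,Z^T)\cong H_{j-n}(Z)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two spaces are the pullbacks of the fibration $\wh Z\to Z$. In the same way $\wh Z^T$ is the homotopy fiber of $Z^T\to Z$. The relative Serre spectral sequence $H_*(Z)\otimes H_*(\wh Z,\wh Z^T)\Rightarrow H_*(Z,Z^T)$ then gives (a) and (b).
\end{proof}

\section{Reflections of elliptic spaces}\label{sec:refl}

Throughout this section $W$ is finite, $Y$ is a contractible chamber, and $X=U(W,Y)$ is simply-connected and elliptic.

These hypotheses pass to parabolic subgroups. If $Z$ is the $T$-chamber, then $Z$ is a retract of $X$, and by \eqref{eq:parabolic}, Lemma~\ref{lem:path} and (E2), the space $U(W_T,\wh Z)$ is simply-connected and elliptic. So we begin with groups of rank one and two.

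\subsection{Lemmas for one and two mirrors}

By Lemma~\ref{lem:split}(a), the groups $H_0(Y,Y_s)$ and $H_1(Y,Y_s)$ vanish. Each mirror is therefore nonempty and connected.

\begin{lemma}\label{lem:one}
If $S=\{s\}$, then $\dim H_*(Y,Y_s)\le1$.
\end{lemma}

\begin{proof}
Here $X=Y\cup_{Y_s}Y\simeq\Susp Y_s$, so (E3) applies.
\end{proof}

\begin{lemma}\label{lem:two}
If $S=\{s,t\}$ and $st$ has order $m\ge3$, then $H_*(Y,Y_s)=0$.
\end{lemma}

\begin{proof}
Let $X''$ consist of $m$ copies of $Y$, indexed by $W/W_{\{t\}}$ and all glued together along $Y_s$. The rule $[w,y]\mapsto[wW_{\{t\}},y]$ is a well-defined map $X\to X''$. The space $X''$ is homotopy equivalent to the join of $Y_s$ with $m$ points. So it is simply-connected, and
\[
\wt H_*(X'')\cong\wt H_*(\Susp Y_s)\otimes\Big\{\sum_j a_je_j:\sum_j a_j=0\Big\},
\]
where $e_j$ stands for the coset $(st)^jW_{\{t\}}$, for $0\le j\le m-1$.

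For $0\le j\le m-2$, the subcomplex $(st)^jY\cup(st)^jsY$ of $X$ is homotopy equivalent to $\Susp Y_s$. As $X$ is connected, these subcomplexes yield a map
\[
V=\bigvee_{j=0}^{m-2}\Susp Y_s\longrightarrow X.
\]
In the homology of $X''$, the $j$th summand maps isomorphically to $\wt H_*(\Susp Y_s)\otimes(e_j-e_{j+1})$. Thus $V\to X\to X''$ is a homology isomorphism.

By (E1), $H_*(\Omega V)$ injects into $H_*(\Omega X)$, so $V$ is elliptic. By (E3), $(m-1)\dim\wt H_*(Y_s)\le1$. Since $m-1\ge2$, the mirror $Y_s$ is acyclic.
\end{proof}

\subsection{Finite groups of arbitrary rank}

Write $p_T=p_T(z)$ for the Poincar\'e series of $H_*(Y,Y^T)$. Its coefficients are finite by (E1) and Lemma~\ref{lem:split}(a), and $p_\emptyset=1$.

\begin{lemma}\label{lem:series}
\begin{enumerate}
\item[(a)] We have $p_T=0$ unless $T$ is a union of components of $S$.
\item[(b)] For each $s\in S$, the series $\sum_{T\ni s}p_T$ is either zero or equal to $z^{n}\sum_{T\not\ni s}p_T$ for some $n$.
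\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T$ is not a union of components, there are $s\in T$ and $t\notin T$ such that $st$ has order at least $3$. Let $Z$ be the $\{s,t\}$-chamber. Lemma~\ref{lem:two} gives $H_*(\wh Z,\wh Z_s)=0$, so $H_*(Z,Z_s)=0$ by Lemma~\ref{lem:path}(a).

The element $v=sw_T$ is lengthened by left multiplication by $s$ and by $t$, so it lies in ${}^{\{s,t\}}W$. By Lemma~\ref{lem:split}(b) with $u=s$, the group $H_*(Y,Y^T)$ is a summand of $H_*(Z,Z_s)$, and so vanishes.

(b) If $T$ is a union of components, the only element with descent set $T$ is $w_T$, and $\ell(sw_T)<\ell(w_T)$ exactly when $s\in T$. Let $Z$ now be the $\{s\}$-chamber. By (a) and Lemma~\ref{lem:split}(b), the Poincar\'e series of $H_*(Z)$ and $H_*(Z,Z_s)$ are $\sum_{T\not\ni s}p_T$ and $\sum_{T\ni s}p_T$ respectively. Apply Lemma~\ref{lem:one} to $\wh Z$, and then Lemma~\ref{lem:path}.
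\end{proof}

For $S\neq\emptyset$, we say $Y$ is a \emph{join chamber of degree $n$} for $W$ if $p_S=z^n$ and $p_T=0$ for $\emptyset\ne T\ne S$. In that case $X$ has the homology of $\Sph^n$. The model is the chamber of a linear reflection action on $\Sph^n$, which is the join of a simplex with the fixed subsphere.

\begin{lemma}\label{lem:join}
Suppose $\wt H_j(X)=0$ for $j<n$ and $H_n(Y,Y^S)\ne0$, where $n>0$. Then $Y$ is a join chamber of degree $n$.
\end{lemma}

\begin{proof}
Each $p_T$ with $T\ne\emptyset$ is divisible by $z^n$, and $z^n$ occurs in $p_S$. So for every $s$, the second alternative of Lemma~\ref{lem:series}(b) holds with this same $n$.

Put $p'_S=p_S-z^n$, put $p'_\emptyset=0$, and put $p'_T=p_T$ otherwise. These series have nonnegative coefficients, and
\[
\sum_{T\ni s}p'_T=z^n\sum_{T\not\ni s}p'_T\qquad\text{for all }s\in S.
\]
If they are not all zero, choose $T$ for which $p'_T$ has the least order of vanishing at $z=0$, and take $s\in T$. The left side then has that order, while the right side has a larger one. This is a contradiction.
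\end{proof}

\begin{proposition}\label{prop:finite}
There is a partition $S=B_0\sqcup B_1\sqcup\dots\sqcup B_l$ into unions of components, with $B_0$ possibly empty, such that:
\begin{enumerate}
\item[(a)] for $i\ge1$, the chamber $Y$ is a join chamber for $W_{B_i}$, of some degree $n_i\ge2$;
\item[(b)] the natural map $X\to\prod_{i=1}^lU(W_{B_i},Y)$ is a homology isomorphism;
\item[(c)] $H_*(Y,Y^T)=0$ whenever $T$ meets $B_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) and (b) by induction on $|S|$. If $X$ is acyclic, take $l=0$. Otherwise let $n\ge2$ be least with $\wt H_n(X)\ne0$, and choose $B$ with $H_n(Y,Y^B)\ne0$. By Lemma~\ref{lem:series}(a), $B$ is a nonempty union of components, so $W=W_B\times W_{S\smallsetminus B}$. Put
\[
X_1=U(W_B,Y),\qquad Z=U(W_{S\smallsetminus B},Y).
\]
Both are quotients and retracts of $X$, and $Z$ is the $B$-chamber. Lemma~\ref{lem:join}, applied to $X_1$, shows that $Y$ is a join chamber of degree $n$ for $W_B$.

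Let $X'=U(W_B,\wh Z)$ be the homotopy fiber of $X\to Z$. For nonempty $T\subseteq B$, the group $H_j(Z,Z^T)$ is a summand of $\wt H_j(X)$, so it vanishes for $j<n$. The projection $Z\to Y$ is a map of $W_B$-chambers with a right inverse, so $H_n(Z,Z^B)$ surjects onto $H_n(Y,Y^B)$. By Lemma~\ref{lem:path}(a), both statements hold with $\wh Z$ in place of $Z$.

Hence Lemma~\ref{lem:join} applies to $X'$ as well. Thus $X'$ and $X_1$ both have the homology of $\Sph^n$, and the map $X'\to X_1$ induced by $\wh Z\to Z\to Y$ is onto in degree $n$. It is therefore a homology isomorphism. So $X\to X_1\times Z$ is a map over the simply-connected space $Z$ which is a homology isomorphism on homotopy fibers, and hence is itself a homology isomorphism. Set $B_1=B$ and apply the inductive hypothesis to $Z$.

For (c), the map in (b) factors through the retraction $X\to U(W_{S\smallsetminus B_0},Y)$. This retraction is thus injective in homology as well as surjective. By Lemma~\ref{lem:split}(a) and a count of dimensions in each degree, the summands indexed by $w\notin W_{S\smallsetminus B_0}$ vanish. These include $w=w_T$ whenever $T$ meets $B_0$.
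\end{proof}

\section{The case when the section is a product of space forms}\label{sec:forms}

Here we can count geodesics, following Bott and Samelson~\cite{BS2} and Grove and Ziller~\cite{GZ}. Over $\Q$ the next result is also contained in~\cite{KR}.

\begin{proposition}\label{prop:forms}
Let $N$ be a closed, simply-connected polar $G$-manifold whose sections are as in Theorem~\ref{thm:model}(a). Then $N$ is elliptic over every field.
\end{proposition}

\begin{proof}
Write $E=\Sph^{n_1}\times\dots\times\Sph^{n_l}\times\R^a$. Fix a principal orbit $Gq$ and a regular point $p$ which is not a focal point of it. Let $\mathcal P$ be the space of paths from $Gq$ to $p$. The energy is a Morse function on $\mathcal P$, and its critical points are the geodesics normal to $Gq$.

Such a geodesic is normal to every orbit it meets, so it lies in the section through $p$. Reversed, it lifts to a geodesic of $E$ running from a fixed lift $\tilde p$ to a point of a fixed orbit $W\tilde q$, and the lift determines it. We choose $p$ generically, so that no spherical coordinate of $\tilde p$ is equal or antipodal to that of a point of $W\tilde q$. Then there are $O(r^{l+a})$ such geodesics of length at most $r$.

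Whenever the lift meets a wall of $W$, the geodesic passes through a point whose isotropy algebra is larger than the principal one. A Killing field from the larger algebra but not the smaller restricts to a nonzero Jacobi field for $Gq$ that vanishes there. So each such point is focal. A geodesic in a spherical factor meets a given wall once in each length $\pi$, and the alcoves of the Euclidean factor have bounded diameter. Hence a geodesic of length $r$ has index at least $cr-c'$, for constants $c>0$ and $c'$. It follows that $\mathcal P$ has the homotopy type of a CW complex in which the number of cells of dimension at most $j$ is bounded by a polynomial in $j$.

Passing to a finite cover, write $G=G'\times A$ with $G'$ simply-connected and $A$ a torus. Let $N_G$ be the Borel construction. Its loop space is the homotopy fiber of the orbit map $G\to N$, which is a principal $H$-bundle over $\mathcal P$. So the Betti numbers of $\Omega N_G$ grow polynomially.

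In the fibration $N_{G'}\to N_G\to BA$, the fiber is simply-connected, so $\pi_2(N_G)\to\pi_2(BA)$ is onto. This gives $\Omega N_G\simeq\Omega N_{G'}\times A$. Finally, $\Omega G'$ is connected and its Betti numbers grow polynomially~\cite{Bo}. The Serre spectral sequence of the principal fibration $\Omega G'\to\Omega N\to\Omega N_{G'}$ completes the proof.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $P=\wh Q$ and $X=U(W,P)$. By Lemma~\ref{lem:path}, $X$ and $M(P)$ are the homotopy fibers of $\wt\Sigma\to Q$ and $M\to Q$. By (E2), both are simply-connected, $X$ and $Q$ are elliptic, and
\begin{equation}\label{eq:loops}
\Omega M\simeq\Omega M(P)\times\Omega Q.
\end{equation}

A Coxeter group of polynomial growth is a product of finite and irreducible affine Coxeter groups \cite[\S17.2]{D2}. Write $S=F\sqcup A_1\sqcup\dots\sqcup A_b$, where $W_F$ is finite and the $A_j$ are the affine components. A subset of $S$ is spherical exactly when it contains no $A_j$. The nonempty faces of $P$, like those of $Q$, are indexed by spherical subsets.

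\medskip\noindent\textbf{1.} \emph{The affine components.}
We claim that
\begin{equation}\label{eq:affine}
H_*(P,P^T)=0\quad\text{for spherical }T\not\subseteq F.
\end{equation}
Such a $T$ meets some $A_j$ in a nonempty proper subset. Let $\lambda_s$, for $s\in A_j$, be the barycentric coordinates of the fundamental alcove of $W_{A_j}$. An element $w\in W_{A_j}$ has descent set $T\cap A_j$ exactly when $w^{-1}$ carries the open alcove into the region where $\lambda_s<0$ for $s\in T$ and $\lambda_s>0$ for $s\notin T$. This region is unbounded, so it contains infinitely many alcoves.

Thus infinitely many elements of $W$ have descent set $T$. As $H_*(X)$ is finite-dimensional in each degree, Lemma~\ref{lem:split}(a) gives \eqref{eq:affine}.

\medskip\noindent\textbf{2.} \emph{The finite components.}
The space $X_F=U(W_F,P)$ is a retract of $X$, so it is simply-connected and elliptic. Proposition~\ref{prop:finite} supplies a partition $F=B_0\sqcup\dots\sqcup B_l$ and degrees $n_i$. We claim that $B_0$ is empty.

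Suppose $s\in B_0$. By Proposition~\ref{prop:finite}(c) and \eqref{eq:affine}, $H_*(P,P^{T\cup\{s\}})=0$ for every spherical $T\subseteq S\smallsetminus\{s\}$. By excision and the exact sequence of a triple, this vanishing says that
\[
H_*(P_s,P_s\cap P^T)\longrightarrow H_*(P,P^T)
\]
is an isomorphism. Apply Lemma~\ref{lem:compare} to the inclusion $P_s\to P$ of chambers for $W_{S\smallsetminus\{s\}}$. It shows that the same map is an isomorphism for $T=S\smallsetminus\{s\}$, so $H_*(P,P^S)=0$. By Lemma~\ref{lem:path}(a), $H_*(Q,\partial Q)=0$. This is impossible, since $Q$ is a compact orientable manifold.

\medskip\noindent\textbf{3.} \emph{The model chamber.}
Fix $i\ge1$ and put $d_i=n_i-|B_i|$. Since $P$ is a join chamber for $W_{B_i}$, induction using \eqref{eq:deepest} shows that $P_T$ is acyclic for $T\subsetneq B_i$ and that $P_{B_i}$ has the homology of $\Sph^{d_i}$. Here $d_i\ge-1$ and $\Sph^{-1}=\emptyset$. There are homology isomorphisms
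\[
P_{B_i}\longrightarrow R_i\longleftarrow\Sph^{d_i}.
\]
For $d_i\le1$, take $R_i=P_{B_i}$ and represent a generator by a map from the sphere. For $d_i\ge2$, take for $R_i$ the Bousfield--Kan $k$-completion of $P_{B_i}$. Because $H_1(P_{B_i})=0$, this completion is simply-connected and has the same homology \cite[VII.3.2]{BK}. The Hurewicz theorem then supplies the map from the sphere.

For a finite set $B$, let $\Delta(B)$ be the simplex with vertex set $B$. For any complex $R$, make the join $\Delta(B)*R$ a chamber with mirrors $\Delta(B\smallsetminus\{s\})*R$. Its face indexed by $B$ is $R$, and all its other faces are contractible. Define product chambers for $W$ by
\[
D=\prod_{i=1}^l\big(\Delta(B_i)*R_i\big)\times\prod_{j=1}^b\Delta(A_j),\qquad
C=\prod_{i=1}^l\big(\Delta(B_i)*\Sph^{d_i}\big)\times\prod_{j=1}^b\Delta(A_j).
\]
Both are contractible. The evident map $C\to D$ is a homology isomorphism on every face, so by \eqref{eq:MV} it satisfies the hypothesis of Lemma~\ref{lem:compare}.

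By contractibility of the other faces, $P_{B_i}\to R_i$ extends, one face at a time, to a map of $W_{B_i}$-chambers $f_i\colon P\to\Delta(B_i)*R_i$. Since $P_{A_j}=\emptyset$, there is likewise a map of $W_{A_j}$-chambers $P\to\Delta(A_j)$. Together these give a map of $W$-chambers $f\colon P\to D$.

\medskip\noindent\textbf{4.} \emph{Comparison.}
We check that $f$ too satisfies the hypothesis of Lemma~\ref{lem:compare}. Let $T$ be spherical.

If $T\not\subseteq F$, then $H_*(P,P^T)=0$ by \eqref{eq:affine}. Also $H_*(D,D^T)=0$ by the K\"unneth theorem, because the union of a nonempty proper set of facets of a simplex is contractible.

For $T\subseteq F$, note that $f_i$ is a homology isomorphism on every face indexed by a subset of $B_i$. By \eqref{eq:MV} and Lemma~\ref{lem:split}(a), it induces a homology isomorphism on $U(W_{B_i},-)$. Combining this with Proposition~\ref{prop:finite}(b), we find that
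\[
X_F\longrightarrow U(W_F,D)=\prod_iU\big(W_{B_i},\Delta(B_i)*R_i\big)\times\prod_j\Delta(A_j)
\]
is a homology isomorphism. By the naturality in Lemma~\ref{lem:split}(a), $f$ is an isomorphism on the summand $H_*(P,P^T)$.

Lemmas~\ref{lem:compare} and~\ref{lem:pi1} now give homology isomorphisms of simply-connected spaces
\begin{equation}\label{eq:zigzag}
M(P)\longrightarrow M(D)\longleftarrow M(C).
\end{equation}
Lemma~\ref{lem:compare} also shows that $C_T$ is nonempty exactly when $P_T$ is, that is, exactly when $Q_T$ is.

\medskip\noindent\textbf{5.} \emph{The model manifold.}
The join $\Delta(B_i)*\Sph^{d_i}$ is the chamber of $W_{B_i}$ acting on the unit sphere $\Sph^{n_i}$ of $\R^{|B_i|}\oplus\R^{d_i+1}$, by the reflection representation on the first summand and trivially on the second. The simplex $\Delta(A_j)$ is the alcove of $W_{A_j}$. So $C$ is the chamber of an action of $W$ on a simply-connected product $\Sph^{n_1}\times\dots\times\Sph^{n_l}\times\R^a$, of the form described in (a).

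By Theorem~\ref{thm:structure}(c), $N=M(C)$ is a closed polar manifold with the required sections and isotropy groups. Part (b) is \eqref{eq:zigzag}, and the final formula follows from \eqref{eq:loops} and (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:model}, $H_*(\Omega M)\cong H_*(\Omega N)\otimes H_*(\Omega Q)$ and $Q$ is elliptic. By Proposition~\ref{prop:forms}, so is $N$.
\end{proof}

\section{Nonnegative curvature and two counterexamples}\label{sec:limits}

\begin{proof}[Proof of Corollary~\ref{cor:bott}]
A section is totally geodesic, so $\wt\Sigma$ has nonnegative curvature, and $W$ acts on it properly and cocompactly. Volume comparison shows that $W$ has polynomial growth. By the splitting theorem~\cite{CG}, $\wt\Sigma$ is the product of a Euclidean space and a closed, simply-connected, nonnegatively curved manifold. The latter has dimension at most $c$, so it is elliptic by hypothesis, and Theorem~\ref{thm:main} applies. For the last sentence, a nontrivial action of a connected group has cohomogeneity less than $\dim M$.
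\end{proof}

Outside characteristic two, the implication of Theorem~\ref{thm:main} cannot be reversed.

\begin{example}
The isotropy action of $\mathrm{SO}(3)$ on the Wu manifold $\mathrm{SU}(3)/\mathrm{SO}(3)$ is polar. Its orbit space is an equilateral triangle whose vertices are fixed points. The connected sum $M$ of two copies at a fixed point is again polar~\cite{GZ}, and its orbit space is a quadrilateral with all angles $\pi/3$. The group $W$ therefore has exponential growth. But if $\operatorname{char}k\ne2$, then $M$ has the $k$-homology of $\Sph^5$ and is elliptic.
\end{example}

We do not know whether the converse holds in characteristic two.

The statement that $W$ has polynomial growth and $\wt\Sigma$ is elliptic concerns only the orbifold $M/G$, and it makes sense for any action whose orbit space is a good orbifold. In that generality the theorem is false.

\begin{example}
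Embed the wedge $Y$ of $r$ copies of $\R P^2$ in $\Sph^6$, and let $Q$ be the complement of an open smooth regular neighborhood. By general position and Alexander duality, $Q$ is simply-connected and rationally acyclic, and the projection $\partial Q\to Y$ is $3$-connected. Composing it with the fold map and smoothing gives a map $\phi\colon\partial Q\to\R P^2$.

Regard $\R P^2$ as the space of circle subgroups of $G=\mathrm{Sp}(1)$. The cosets $g\,\phi(x)\times\{x\}$ are the fibers of a $G$-equivariant circle bundle $G\times\partial Q\to B$ with structure group $\mathrm O(2)$. Attaching the associated disk bundle to $G\times Q$ produces a closed, simply-connected $G$-manifold $M$ of dimension $9$. Its orbit space is the orbifold $Q$ with $\partial Q$ as mirror. The orbifold fundamental group has order two, and the universal cover is the double of $Q$. This double is a rational homology sphere, so it is rationally elliptic.

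On the other hand, $H^j(M,B;\Q)\cong H^j\big(G\times(Q,\partial Q);\Q\big)$ vanishes for $j<6$, so $H^3(M;\Q)\cong H^3(B;\Q)$. Let $\Gamma\to\partial Q$ be the double cover pulled back from $\Sph^2\to\R P^2$ along $\phi$. Then $B=(\Sph^2\times\Gamma)/{\pm1}$, with $-1$ acting antipodally on $\Sph^2$. Hence $H^3(B;\Q)$ contains the anti-invariant part of $H^1(\Gamma;\Q)$. The corresponding cover of $Y$ consists of $r$ spheres joined at two points, so this part has dimension $r-1$.

The Betti numbers of a rationally elliptic $9$-manifold sum to at most $2^9$ \cite[\S32]{FHT}. So $M$ is not rationally elliptic for large $r$.
\end{example}

\begin{remark}
With $\phi$ constant, the same construction gives a polar manifold over the same orbifold, which is rationally elliptic by Theorem~\ref{thm:main}. The difference is visible in the proof of Lemma~\ref{lem:compare}. A section makes the orbit bundle over each face a product, so that only the untwisted homology of the faces enters.
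\end{remark}

\end{document}
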